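\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{\operatorname{abs}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Sine distance for quantum states beyond the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all constraints on the sine distances between four quantum states, and prove a sharp polygon inequality for any number of states. We also refine the bound that the sine distance puts on the probabilities of quantum operations, and find all pairs of states that attain it.
\end{abstract}

\maketitle

\section{Introduction}

Quantum devices prepare and transform states only approximately. The analysis of a protocol therefore compares several states at once, and it rests on the inequalities that the chosen distance obeys. A common choice is the sine distance $d=\sqrt{1-F}$, where $F$ is the Uhlmann fidelity \cite{uhlmann}. It arises in quantum computation \cite{gln} and, under the name of purified distance, in one-shot information theory \cite{tcr}. Rastegin \cite{rast} established two main facts about it. It obeys the triangle inequality (Theorem 1 there), and it bounds the change in the probability of any quantum operation (Theorem 2 there).

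The first fact has since been brought to its final form for three states. Put $f=\sqrt F$, and write $f_{ij}$ and $d_{ij}$ for the values on a pair $\rho_i,\rho_j$. The $3\times3$ matrix $[f_{ij}]$ is positive semidefinite. This was stated in Ref.~\cite{fannes} and follows from a theorem of Drury \cite{drury}; see also Ref.~\cite{lin}. For more states one has the ``one-versus-many'' inequality
\begin{equation}
\Bigl(\sum\nolimits_i v_i f_{i0}\Bigr)^2\le\sum\nolimits_{ij}v_iv_jf_{ij}\,,\qquad v_i\ge0\,. \label{star}
\end{equation}
Vuong and Osaka \cite{vuong} recently proved both statements for a whole family of fidelities; see also Refs.~\cite{afham,sra}. For four states the matrix $[f_{ij}]$ need not be positive semidefinite \cite{fannes,vuong}. Reference \cite{vuong} traces this to the ``two-versus-two'' sign pattern, which Eq.~(\ref{star}) does not control. To our knowledge, the law that replaces positivity for four states has not been found.

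In the second fact, the optimal bound is known to be the trace distance $D(\sigma,\rho)=\frac12\|\sigma-\rho\|_1$, and
\begin{equation}
1-f\le D\le d \label{fvdg}
\end{equation}
by Fuchs and van de Graaf \cite{fvdg}. The pairs with $D=d$ were found for qubits in Ref.~\cite{tan} and for invertible states in Ref.~\cite{liu}, where the noninvertible case was left open.

The present paper strengthens both facts. Theorem 1 gives a necessary and sufficient condition for six numbers to be the sine distances between four states. One of the resulting inequalities is
\begin{equation}
d_{13}^2+d_{24}^2\le\Bigl(1+\frac1{\sqrt2}\Bigr)\bigl(d_{12}^2+d_{23}^2+d_{34}^2+d_{14}^2\bigr). \label{quad}
\end{equation}
Its constant is optimal, whereas the triangle inequality yields only the constant $2$. Theorem 2 extends Eq.~(\ref{quad}) to all polygons, again with optimal constants. Theorem 3 refines the bound on probabilities and settles its equality case for states of any rank. We treat pure states first, then reduce mixed states to them, and finally turn to operations. All Hilbert spaces have finite but arbitrary dimension.

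\section{The case of pure states}

In this section vectors need not be normalized. For a matrix $K$, let $\ab K$ be the matrix with entries $|K_{ij}|$, and put $c\cdot K:=\sum_{ij}c_{ij}K_{ij}$. The root fidelities of pure states with Gram matrix $G$ form the matrix $\ab G$.

The labels $1,2,3,4$ can be arranged in three cycles, namely $1234$, $1243$ and $1324$. Each cycle has four {\it sides}, and the other two pairs are its {\it diagonals}.

{\bf Definition 1} {\it Consider symmetric $4\times4$ matrices with nonnegative entries. Let $\cC_0$ consist of those that are positive semidefinite. For a cycle $\Gamma$, let $\cC_\Gamma$ consist of those that vanish on both diagonals of $\Gamma$ and become positive semidefinite when the sign is reversed on one side of $\Gamma$. Put}
\begin{equation}
\cC:=\cC_0+\cC_{1234}+\cC_{1243}+\cC_{1324}\,. \label{cone}
\end{equation}
{\it A real symmetric matrix $c$ is admissible if $c\cdot K\ge0$ for all $K\in\cC$.}

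The choice of the side is immaterial, since the reversed sign can be moved by conjugation with a diagonal matrix of signs. The four summands are closed convex cones of matrices with nonnegative entries, so $\cC$ is a closed convex cone. Hence $K\in\cC$ if and only if $c\cdot K\ge0$ for all admissible $c$.

{\bf Proposition 1} {\it If $P$ is a real positive semidefinite $4\times4$ matrix, then $\ab P\in\cC$.}

{\bf Proof} Fix signs $\epsilon_{ij}$, $i<j$, with $\epsilon_{ij}P_{ij}\ge0$. On the cone of real positive semidefinite matrices obeying these six inequalities, the map $\ab$ is additive. So we may assume that $P$ spans an extreme ray of this cone. Let $P$ have rank $r$, and write it as the Gram matrix of $x_1,\dots,x_4\in\mathbb R^r$. By Appendix A,
\begin{equation}
r(r+1)/2\le z+1\,, \label{rank}
\end{equation}
where $z$ is the number of pairs $i<j$ with $P_{ij}=0$.

If $r=1$, then $\ab P\in\cC_0$. Let $r\ge2$. Then $z\ge2$, so the graph of nonzero off-diagonal entries has at most four edges, and hence at most one cycle. Suppose that it has no cycle, or that the product of the entries along the cycle is positive. Changing the signs of some $x_i$ then makes all entries nonnegative, and $\ab P\in\cC_0$. Suppose next that it is a cycle $\Gamma$ of length four with a negative product. Sign changes then leave exactly one negative side, and $\ab P\in\cC_\Gamma$.

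It remains to exclude a triangle, say $234$, with a negative product. Here $z\le3$, so $r=2$, and $x_1$ is orthogonal to two other vectors, say $x_2$ and $x_3$. If $x_1\ne0$, then $x_3=\lambda x_2$ and $P_{23}P_{34}P_{24}=\lambda^2P_{22}P_{24}^2\ge0$, a contradiction. If $x_1=0$, every symmetric matrix with range in that of $P$ has zero first row. Appendix A then applies with $z=0$ and gives $r=1$, again a contradiction. $\blacksquare$

Complex vectors will be needed for one sign pattern only, the two-versus-two pattern.

{\bf Proposition 2} {\it Let $c$ be admissible, nonpositive on the sides of the cycle $1234$, and nonnegative on its diagonals. Then $c\cdot\ab G\ge0$ for every complex positive semidefinite $4\times 4$ matrix $G$.}

{\bf Proof} Multiplying the vectors by phases, we may assume that $G_{13}$ and $G_{24}$ are real and nonnegative. Consider the cone of all positive semidefinite $G$ with this property. On it $c\cdot\ab G$ is superadditive, because the terms from the sides are concave and the other terms are linear. So we may assume that $G$ spans an extreme ray. Let $r$ be its rank.

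The cone is defined by two real equalities and two inequalities. If $G_{13}G_{24}>0$, Appendix A gives $r^2\le3$. Then $r=1$ and $\ab G\in\cC_0$. Otherwise $r^2\le5$, and we may suppose that $G_{13}=0$. In a suitable orthonormal basis, $G$ is then the Gram matrix of the vectors
$$
(p,0)\,,\quad (q,q')\,,\quad (0,p')\,,\quad (s,s')
$$
in $\mathbb C^2$. Let $P$ be the Gram matrix of the real vectors
$$
(|p|,0)\,,\quad (|q|,|q'|)\,,\quad (0,|p'|)\,,\quad (-|s|,|s'|)\,.
$$
We have $|P_{24}|\le|G_{24}|$, and all other entries of $\ab P$ and $\ab G$ agree. By Proposition 1, $c\cdot\ab G\ge c\cdot\ab P\ge0$. $\blacksquare$

We now describe the admissible matrices. Note that $c$ is admissible if and only if $c+\varepsilon\mathbf 1$ is admissible for all $\varepsilon>0$. Also, $\cC$ is invariant under $K_{ij}\mapsto\lambda_i\lambda_jK_{ij}$ with $\lambda_i>0$. It is therefore enough to consider matrices with $c_{ii}=1$.

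{\bf Proposition 3} {\it A real symmetric matrix $c$ with $c_{ii}=1$ is admissible if and only if the following two conditions hold.}

{\it (a) $\sum_{ij}c_{ij}y_iy_j\ge0$ whenever all $y_i\ge0$.}

{\it (b) For each of the three cycles,}
\begin{equation}
\sum_{\rm sides}\alpha_{ij}\ge\pi\,,\qquad\alpha_{ij}:=\arccos\bigl(-\min\{1,c_{ij}\}\bigr). \label{angles}
\end{equation}

{\bf Proof} Every positive semidefinite matrix of order at most four with nonnegative entries is a sum of matrices $yy^{\rm T}$ with all $y_i\ge0$ \cite{minc}. So (a) says exactly that $c$ is nonnegative on $\cC_0$. It implies $c_{ij}\ge-1$, so the angles are defined. Assuming (a), we show that $c$ is nonnegative on $\cC_{1234}$ if and only if Eq.~(\ref{angles}) holds for this cycle.

Assign to the sides angles $\beta_{ij}\ge0$ with sum $\pi$. Let $u_1,\dots,u_4$ be unit vectors of the plane with polar angles $0$, $\beta_{12}$, $\beta_{12}+\beta_{23}$ and $\pi-\beta_{14}$. For $Q\in\cC_{1234}$, take real vectors $x_i$ whose Gram matrix is $Q$ with the sign reversed on the side $14$. Then
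\begin{equation}
\Bigl\|\sum_i(-1)^iu_i\otimes x_i\Bigr\|^2=\tr Q-2\sum_{\rm sides}Q_{ij}\cos\beta_{ij}\,. \label{sos}
\end{equation}
If Eq.~(\ref{angles}) holds, we can choose $\beta_{ij}\le\alpha_{ij}$. Then $c_{ij}\ge-\cos\beta_{ij}$ on the sides, and Eq.~(\ref{sos}) gives $c\cdot Q\ge0$.

If Eq.~(\ref{angles}) fails, then $c_{ij}=-\cos\alpha_{ij}$ on the sides, and we can choose $\beta_{ij}>\alpha_{ij}$. The polar angles now increase strictly within $[0,\pi)$. Hence $u_2=au_1+bu_4$ and $u_3=a'u_2+b'u_4$ with positive coefficients. Put $\lambda=\sqrt{b/(a'b')}$ and
\begin{align*}
x_1&=(a,0)\,, & x_2&=(1,\lambda a')\,,\\
x_3&=(0,\lambda)\,, & x_4&=(-b,\lambda b')\,.
\end{align*}
The inner products vanish on the pairs $13$ and $24$. They are positive on $12$, $23$, $34$ and negative on $14$. So they define a matrix $Q\in\cC_{1234}$ that is positive on all sides. For these vectors the left-hand side of Eq.~(\ref{sos}) is zero. Since $c_{ij}<-\cos\beta_{ij}$ on the sides, we get $c\cdot Q<0$. $\blacksquare$

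Conditions of the type (\ref{angles}) are familiar from quantum Bell correlations \cite{landau} and from matrix completion on a cycle \cite{barrett}.

\section{The case of mixed states}

It is convenient to allow positive operators of any trace. An {\it amplitude} of $A\ge0$ is a square matrix $X$ with $XX^\dagger=A$, that is, a purification written as a matrix. For any amplitudes $X$ of $A$ and $Y$ of $B$,
\begin{equation}
f(A,B):=\|\sqrt A\sqrt B\|_1=\|X^\dagger Y\|_1\,. \label{fid}
\end{equation}
By the polar decomposition, for a given $X$ we can choose $Y$ with $X^\dagger Y\ge0$. Such amplitudes are called {\it parallel} \cite{holonomy}, and for them $\tr X^\dagger Y=f(A,B)$. The function $f$ is additive over direct sums and multiplicative over tensor products, and $f(A,A)=\tr A$. For states, the angle $\Delta=\arccos f$ obeys the triangle inequality \cite{rast}.

Amplitudes can be made parallel along every edge of a tree. Around a closed loop this fails in general, and the mismatch is Uhlmann's holonomy \cite{holonomy}. We get past it by diagonalizing the holonomy. The same device is used for loops of projectors in Ref.~\cite{sonnerborn}.

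{\bf Lemma 1} {\it For positive operators $A_1,\dots,A_n$ there are vectors $x_j^\mu$ such that}
\begin{equation}
\sum\nolimits_\mu\bigl|\langle x_i^\mu|x_j^\mu\rangle\bigr|\le f(A_i,A_j) \label{loop}
\end{equation}
{\it for all $i,j$, with equality when $j=i$ or $j=i+1$ modulo $n$.}

{\bf Proof} Choose amplitudes successively so that $X_j^\dagger X_{j+1}\ge0$ for $j<n$. Then choose a unitary $W$ with $X_n^\dagger X_1W\ge0$. Let $\{e_\mu\}$ be an orthonormal eigenbasis of $W$, with eigenvalues $e^{i\theta_\mu}$, and put $x_j^\mu=X_je_\mu$.

The numbers $\langle x_i^\mu|x_j^\mu\rangle$ are the diagonal entries of $X_i^\dagger X_j$ in this basis. So Eq.~(\ref{loop}) follows from Eq.~(\ref{fid}). Equality holds whenever $X_i^\dagger X_j\ge0$. For the closing pair it holds because
$$
\sum\nolimits_\mu e^{i\theta_\mu}\langle x_n^\mu|x_1^\mu\rangle=\tr X_n^\dagger X_1W=f(A_n,A_1)\,.\quad\blacksquare
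$$

We can now prove the main result.

{\bf Theorem 1} {\it The matrices $[f(A_i,A_j)]$ of quadruples of positive operators form exactly the cone $\cC$. In particular, numbers $d_{ij}=d_{ji}\in[0,1]$ with $d_{ii}=0$ are the sine distances between four quantum states if and only if}
\begin{equation}
\Bigl[\sqrt{1-d_{ij}^2}\,\Bigr]_{i,j=1}^4\in\cC\,. \label{main}
\end{equation}
{\it The states can then be chosen real, of dimension $16$ and of rank at most $4$.}

{\bf Proof} An element of $\cC_0$ or $\cC_\Gamma$ has the form $\ab P$, where $P$ is the Gram matrix of some $x_i\in\mathbb R^4$. It is realized by the operators $|x_i\rangle\langle x_i|$. A direct sum of four such realizations gives any element of $\cC$. If its diagonal entries equal $1$, the operators are states.

Conversely, let $K_{ij}=f(A_i,A_j)$ and let $c$ be admissible. We must show that $c\cdot K\ge0$. Consider the graph whose edges are the pairs $i\ne j$ with $c_{ij}<0$. A graph on four vertices contains a triangle, or is a forest, or is a cycle of length four.

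(i) Let the graph contain a triangle, say $123$. Write $A_i=a_i\rho_i$ with states $\rho_i$ and $a_i\ge0$, and let $\Delta_{ij}$ be the angles between these states. The matrix
$$
K'_{ij}=\sqrt{a_ia_j}\,\cos(\Delta_{i4}-\Delta_{j4})
$$
is the Gram matrix of four vectors in a quadrant, so $K'\in\cC_0$. It agrees with $K$ on the main diagonal and in the fourth row and column. On the triangle we have $K'_{ij}\ge K_{ij}$, since $|\Delta_{i4}-\Delta_{j4}|\le\Delta_{ij}$. Hence $c\cdot K\ge c\cdot K'\ge0$.

(ii) Let the graph be a forest. Choose amplitudes that are parallel along its edges, and put $P_{ij}={\rm Re}\tr X_i^\dagger X_j$. This matrix is real and positive semidefinite. We have $|P_{ij}|\le K_{ij}$, with equality on the main diagonal and on the edges. By Proposition 1, $c\cdot K\ge c\cdot\ab P\ge0$.

(iii) Let the graph be a cycle, say $1234$. Take the vectors of Lemma 1, and let $G^\mu$ be the Gram matrix of $x_1^\mu,\dots,x_4^\mu$. The matrix $\sum_\mu\ab G^\mu$ agrees with $K$ on the main diagonal and on the sides. It does not exceed $K$ on the pairs $13$ and $24$. By Proposition 2,
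$$
c\cdot K\ge\sum\nolimits_\mu c\cdot\ab G^\mu\ge0\,.\quad\blacksquare
$$

Condition (\ref{main}) is a semidefinite feasibility problem with four blocks of order four. Its dual form, Proposition 3, lists all linear inequalities between the root fidelities of four states. Every $3\times3$ principal submatrix of an element of $\cC$ is positive semidefinite, so the three-state law is included. The same list governs the squared sine distances.

{\bf Corollary 1} {\it The inequality $\sum_{i<j}w_{ij}d_{ij}^2\le0$ holds for all quadruples of states if and only if the symmetric matrix with $c_{ij}=w_{ij}$ for $i<j$ and with zero row sums is admissible.}

{\bf Proof} Put $B^2(A,A'):=\tr A+\tr A'-2f(A,A')$. For $K_{ij}=f(A_i,A_j)$ we have $\sum_{i<j}w_{ij}B^2(A_i,A_j)=-c\cdot K$. Sufficiency follows from Theorem 1 and the identity
\begin{equation}
2d^2(\sigma,\rho)=B^2(\sigma\otimes\sigma,\rho\otimes\rho)\,. \label{copies}
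\end{equation}
For necessity, take any $A_i\ge0$ and, for small $\varepsilon>0$, the states $\rho_i=\varepsilon A_i\oplus(1-\varepsilon\tr A_i)$. They satisfy
\begin{equation}
d^2(\rho_i,\rho_j)=\varepsilon B^2(A_i,A_j)+O(\varepsilon^2)\,. \label{dilute}
\end{equation}
So $c\cdot K\ge0$ for all the matrices $K$ of Theorem 1. $\blacksquare$

The next consequence is a bound that is attained at finite distances.

{\bf Corollary 2} {\it For four states, let $a=f_{13}$ and $b=f_{24}$ lie in $(0,1)$, and let $m=(f_{12}+f_{23}+f_{34}+f_{14})/4$. If $\frac12\le\frac{b(1-a)}{a(1-b)}\le2$, then}
\begin{equation}
m\le\sqrt{ab}+\sqrt{(1-a)(1-b)/2}\,. \label{rhomb}
\end{equation}
{\it Equality is attained by qutrit states.}

{\bf Proof} For $S\in[1,2]$, put $c_{ii}=1$, $c_{13}=S-1$, $c_{24}=2/S-1$, and $c_{ij}=-1/\sqrt2$ on the sides of $1234$. The vectors $(1,0,-1,0)$ and $(0,1,0,-1)$ are eigenvectors of $c$, with eigenvalues $2-S$ and $2-2/S$. On their orthogonal complement, $c$ has positive trace and zero determinant. So $c$ is positive semidefinite. The cycle $1234$ has four angles $\pi/4$, and each of the other cycles has two angles of at least $\pi/2$. By Proposition 3, $c$ is admissible.

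Apply Theorem 1 to the operators $\lambda\rho_1,\rho_2/\lambda,\lambda\rho_3,\rho_4/\lambda$ and optimize over $\lambda>0$. This gives
$$
2m^2\le(1-a+aS)(1-b+2b/S)\,.
$$
The choice $S^2=2b(1-a)/[a(1-b)]$ yields Eq.~(\ref{rhomb}). Equality holds for
\begin{equation}
\rho_j=w_j|2\rangle\langle2|+(1-w_j)|\psi_j\rangle\langle\psi_j|\,, \label{qutrit}
\end{equation}
where $|\psi_j\rangle=\cos\frac{j\pi}4|0\rangle+\sin\frac{j\pi}4|1\rangle$, $w_1=w_3=a$ and $w_2=w_4=b$. $\blacksquare$

This bound does not follow from the earlier inequalities. To see this, let $0<\theta<\pi/4$, and try $f_{ij}=\cos\theta$ on the sides and $f_{ij}=a=\cos2\theta$ on the diagonals. Every $3\times3$ principal submatrix is positive semidefinite. The unit vectors $y_2=(1,0,0)$, $y_{1,3}=(\cos\theta,\pm\sin\theta,0)$ and $y_4=(\cos2\theta,0,\sin2\theta)$ satisfy $\langle y_i|y_2\rangle=f_{i2}$ and $\langle y_i|y_j\rangle\le f_{ij}$. So Eq.~(\ref{star}) holds with the centre $2$, and by symmetry with every centre. Yet no such states exist, because $\cos\theta=\sqrt{(1+a)/2}$ is larger than $a+(1-a)/\sqrt2$.

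The extremal states also answer a question about the matrix $[F_{ij}]$ of squared values. The arXiv version of Ref.~\cite{fannes} suggests that it stays positive semidefinite for four states. For the states (\ref{qutrit}) with $a=b=1/2$, it has the eigenvector $(1,-1,1,-1)$ with the negative eigenvalue $(1-\sqrt2)/2$.

Lemma 1 applies to loops of any length, and this leads to an inequality for all polygons.

{\bf Theorem 2} {\it Let $1\le k\le n/2$. For any states $\rho_1,\dots,\rho_n$, with labels taken modulo $n$,}
\begin{equation}
\sum_{j=1}^nd^2(\rho_j,\rho_{j+k})\le\frac{\sin^2(k\pi/2n)}{\sin^2(\pi/2n)}\sum_{j=1}^nd^2(\rho_j,\rho_{j+1})\,. \label{polygon}
\end{equation}
{\it The constant is optimal, already for qutrits.}

{\bf Proof} Put $h=\pi/(2n)$ and $R=\sin kh/\sin h$. By Eq.~(\ref{copies}), it suffices to prove the inequality with $B^2$ in place of $d^2$. By Lemma 1, it then suffices to prove it for operators $|x_j\rangle\langle x_j|$. For these, $B^2$ is the minimum of $\|e^{i\phi}x_j-x_i\|^2$ over $\phi$.

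Choose the phases so that $\langle x_j|x_{j+1}\rangle\ge0$ for $j<n$. Choose $\vartheta\in[-\pi,\pi]$ with $e^{i\vartheta}\langle x_n|x_1\rangle\ge0$, and extend the sequence by $x_{j+n}=e^{i\vartheta}x_j$. Then $B^2$ equals $\|x_{j+1}-x_j\|^2$ on every side of the polygon. The sequence $e^{-ij\vartheta/n}x_j$ is periodic, so there are vectors $y_m$ with
$$
x_j=\sum_{m=0}^{n-1}e^{2ijt_m}y_m\,,\qquad t_m=\frac{\vartheta}{2n}+2mh\,.
$$
For any real $\gamma$, Parseval's identity gives
\begin{align*}
\sum_{j=1}^n\|x_{j+1}-x_j\|^2&=4n\sum_m\|y_m\|^2\sin^2t_m\,,\\
\sum_{j=1}^n\|e^{-2ik\gamma}x_{j+k}-x_j\|^2&=4n\sum_m\|y_m\|^2\sin^2k(t_m-\gamma)\,.
\end{align*}
Since $|t_0|\le h$, Appendix B provides one $\gamma$ such that $|\sin k(t_m-\gamma)|\le R|\sin t_m|$ for all $m$. This proves Eq.~(\ref{polygon}).

For optimality, take $x_j=(\cos2jh,\sin2jh)$. Then $B^2=4\sin^2kh$ for labels that differ by $k\le n/2$. So equality holds for $B^2$, and Eq.~(\ref{dilute}) carries the ratio over to qutrit states as $\varepsilon\to0$. $\blacksquare$

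The case $n=4$, $k=2$ is Eq.~(\ref{quad}). The triangle inequality gives Eq.~(\ref{polygon}) with the constant $k^2$, which is strictly larger for every $k\ge2$. The Fourier step above is that of the discrete Wirtinger inequality \cite{ftt}. What is added here is the control of an arbitrary holonomy.

\section{On quantum operations}

Let $\cE=\sum_\mu\cE_\mu$ be a quantum operation, where $\cE_\mu(\sigma)=E_\mu\sigma E_\mu^\dagger$ and $T:=\sum_\mu E_\mu^\dagger E_\mu\le\mathbf 1$. Theorem 2 of Ref.~\cite{rast} states that, with $\delta=d(\sigma,\rho)$,
\begin{equation}
\begin{aligned}
\bigl|\tr\cE(\sigma)-\tr\cE(\rho)\bigr|&\le\delta\,,\\
\sum\nolimits_\mu\bigl|\tr\cE_\mu(\sigma)-\tr\cE_\mu(\rho)\bigr|&\le2\delta\,.
\end{aligned} \label{oper}
\end{equation}
The least $\delta$ that serves for all operations is $D(\sigma,\rho)$. We show that the gap between $D$ and $d$ is itself measured by sine distances.

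Let $\sigma\ne\rho$ have parallel amplitudes $X$ and $Y$, and let $d=d(\sigma,\rho)$. Put $\alpha=\sqrt{(1+d)/2}$, $\beta=\sqrt{(1-d)/2}$ and
$$
U=(\alpha X-\beta Y)/d\,,\qquad V=(\alpha Y-\beta X)/d\,.
$$
Since $\alpha^2-\beta^2=d$ and $2\alpha\beta=f(\sigma,\rho)=\tr X^\dagger Y$, both matrices have Hilbert--Schmidt norm $1$, and
\begin{equation}
X=\alpha U+\beta V\,,\qquad Y=\beta U+\alpha V\,. \label{param}
\end{equation}
This is the parametrization of two pure states used in Ref.~\cite{rast}, applied to the purifications. The states $\sigma_1=UU^\dagger$ and $\rho_1=VV^\dagger$ satisfy
\begin{equation}
\sigma-\rho=d\,(\sigma_1-\rho_1)\,. \label{step}
\end{equation}
They are again distinct, so the construction can be repeated, with any choice of parallel amplitudes at each step. Denote the resulting pairs by $(\sigma_m,\rho_m)$, and put $d_0=d$ and $d_m=d(\sigma_m,\rho_m)$.

{\bf Theorem 3} {\it Let $\sigma$ and $\rho$ be states of any rank with $0<d<1$.}

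{\it (i) Equation (\ref{oper}) holds with $\delta=d_0d_1\cdots d_m$ for every $m$, and}
\begin{equation}
D(\sigma,\rho)=\prod\nolimits_{m=0}^\infty d_m\,. \label{product}
\end{equation}

{\it (ii) We have $D=d$ if and only if $d_1=1$. This happens if and only if, for some projector $\Pi$ and some $\kappa\in(0,1)$,}
\begin{equation}
\rho=M\sigma M\,,\qquad M=\kappa\Pi+\kappa^{-1}(\mathbf 1-\Pi)\,. \label{satur}
\end{equation}
{\it An operation gives $\tr\cE(\sigma)-\tr\cE(\rho)=d$ if and only if $T\sigma_1=\sigma_1$ and $T\rho_1=0$.}

{\it (iii) If $D=(1-\varepsilon)d$, there are states $\sigma',\rho'$ with $D(\sigma',\rho')=d(\sigma',\rho')=d$ such that $d(\sigma,\sigma')$ and $d(\rho,\rho')$ are at most $\sqrt{2\varepsilon}$.}

{\bf Proof} (i) Iterating Eq.~(\ref{step}), we get $\sigma-\rho=d_0\cdots d_{m-1}(\sigma_m-\rho_m)$. The first claim follows by applying the known bound to $\sigma_m$ and $\rho_m$. The trace distances $D_m$ of these pairs obey $D_m=d_mD_{m+1}$. So they are nondecreasing and have a positive limit, whence $d_m\to1$. The lower bound in Eq.~(\ref{fvdg}) now gives $D_m\to1$. Since $D=d_0\cdots d_mD_{m+1}$, Eq.~(\ref{product}) follows.

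(ii) We have $D=d$ exactly when $D_1=1$. This means that $\sigma_1$ and $\rho_1$ have orthogonal supports, or $d_1=1$. In that case let $\Pi$ project onto the support of $\sigma_1$, and put $\kappa=\beta/\alpha$. Then $\Pi U=U$ and $\Pi V=0$, so Eq.~(\ref{param}) gives $Y=MX$. This is Eq.~(\ref{satur}).

Conversely, assume Eq.~(\ref{satur}). The condition $\tr\rho=1$ forces $\tr\Pi\sigma=1/(1+\kappa^2)$. The amplitudes $\sqrt\sigma$ and $M\sqrt\sigma$ are parallel, so $f=\tr M\sigma=2\kappa/(1+\kappa^2)$. Therefore
\begin{equation}
d=\frac{1-\kappa^2}{1+\kappa^2}=\tr\Pi(\sigma-\rho)\le D\le d\,. \label{kappa}
\end{equation}
The last claim of (ii) follows from $\tr T(\sigma-\rho)=d\,(\tr T\sigma_1-\tr T\rho_1)$ and $0\le T\le\mathbf 1$.

(iii) Let $\Pi$ project onto the positive part of $\sigma-\rho$, and put $\Pi^\perp=\mathbf 1-\Pi$. By Eq.~(\ref{step}),
$$
\|\Pi^\perp U\|_2^2+\|\Pi V\|_2^2=1-D_1=\varepsilon<1\,.
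$$
Define $U'=\Pi U/\|\Pi U\|_2$ and $V'=\Pi^\perp V/\|\Pi^\perp V\|_2$. Then
$$
\|U-U'\|_2^2=2-2\|\Pi U\|_2\le2\|\Pi^\perp U\|_2^2\,,
$$
and likewise $\|V-V'\|_2^2\le2\|\Pi V\|_2^2$. The matrices $X'=\alpha U'+\beta V'$ and $Y'=\beta U'+\alpha V'$ are amplitudes of states $\sigma'$ and $\rho'$. These obey Eq.~(\ref{satur}) with $\kappa=\beta/\alpha$, so both of their distances equal $d$ by Eq.~(\ref{kappa}). Finally, the Cauchy--Schwarz inequality gives
$$
d^2(\sigma,\sigma')\le2-2f(\sigma,\sigma')\le\|X-X'\|_2^2\le2\varepsilon\,,
$$
and the same estimate holds for $\rho$ and $\rho'$. $\blacksquare$

Thus the factor $d_1$ strictly improves the bound of Ref.~\cite{rast} for every pair with $0<d<1$ outside the family (\ref{satur}). For example, $\sigma={\rm diag}(1,0)$ and $\rho={\rm diag}(1-d^2,d^2)$ give $d_1=d$, so one step already reaches the optimal value $d^2$. No bound of this form can go below $D$, and by Eq.~(\ref{product}) ours converge to it. Part (ii) answers the question of Ref.~\cite{liu} for the upper inequality in Eq.~(\ref{fvdg}), since equality is automatic for $d=0$ and $d=1$.

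\section{Conclusion}

The triangle inequality is the first of a series of constraints on the sine distance. For four states we have found all of them. The root-fidelity matrix need not be positive semidefinite, but it is always a sum of a positive semidefinite matrix and three contributions from orthogonal pairs of pure states. The resulting inequalities are decided by a quadratic condition and three sums of angles. For closed chains of any length, the loop decomposition gives the optimal polygon constants. For quantum operations, the sine distance is the first factor of a product that equals the optimal bound.

We have not obtained a complete description for five or more states. There the graph of negative coefficients can have two independent cycles without containing a triangle. The two holonomies need not commute, so Lemma 1 no longer suffices.

\appendix

\section{Extreme rays}

The following dimension count is standard \cite{barvinok,pataki}.

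{\bf Lemma 2} {\it Consider the cone of positive semidefinite matrices that obey finitely many homogeneous real-linear equalities and inequalities. Let $G$, of rank $r$, span an extreme ray. Count the constraints that hold with equality at $G$, omitting any that vanish on all self-adjoint matrices with range in that of $G$. If there are at most $z$ of them, then $r(r+1)/2\le z+1$ in the real case and $r^2\le z+1$ in the complex case.}

{\bf Proof} The self-adjoint matrices with range in that of $G$ form a real space of dimension $r(r+1)/2$ or $r^2$. Suppose that this dimension exceeds $z+1$. Then the space contains a matrix $H$, not proportional to $G$, on which all the counted constraints vanish. For small $\varepsilon$, both $G+\varepsilon H$ and $G-\varepsilon H$ lie in the cone. This contradicts extremality. $\blacksquare$

Such a cone is closed and contains no line, so each of its elements is a finite sum of extreme ones.

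\section{A trigonometric lemma}

{\bf Lemma 3} {\it Let $1\le k\le n/2$, $h=\pi/(2n)$ and $R=\sin kh/\sin h$. For every $t_0\in[-h,h]$ there is a real $\gamma$ such that}
$$
|\sin k(t-\gamma)|\le R\,|\sin t|\quad\text{for all } t\in t_0+2h\mathbb Z\,.
$$

{\bf Proof} By reflection we may take $t_0\ge0$. Both sides have period $\pi=2nh$, so we may take $|t|\le\pi/2$. Let $I$ be the interval of those $s\in[0,\pi/2]$ for which $R\sin s\le1$. It contains $[0,h]$. On $I$ define $g(s)=\arcsin(R\sin s)$. Since $R\ge1$, the function
$$
g'(s)^2=\frac{R^2(1-\sin^2s)}{1-R^2\sin^2s}
$$
is nondecreasing. So $g$ is increasing and convex, with $g(0)=0$ and $g(h)=kh$. In particular, $g$ is superadditive, $g(t_0)\le kh$, and $g(lh)\ge lkh$ for integers $l\ge0$ with $lh\in I$.

Fix $\gamma$ by $k(t_0-\gamma)=g(t_0)$. For $t=t_0+2mh$ we then have $k(t-\gamma)=g(t_0)+2mkh$. If $|t|\notin I$, the claim is trivial. Otherwise it suffices to show that
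$$
|g(t_0)+2mkh|\le g(|t|)\,,
$$
because $g\le\pi/2$. For $m\ge0$, superadditivity gives $g(t)\ge g(t_0)+g(2mh)\ge g(t_0)+2mkh$. For $m=-l<0$, the point $lh$ is the midpoint of $t_0$ and $|t|$. By convexity, $g(|t|)\ge2g(lh)-g(t_0)\ge2lkh-g(t_0)\ge0$. $\blacksquare$

\end{document}
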